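\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\FD}{\mathrm{FD}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{The second Weyl coefficient in linear elasticity\\
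with mixed boundary conditions: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Capoferri and Mann for the second Weyl
coefficient of the elasticity operator with mixed boundary conditions, on any
smooth compact Riemannian manifold with boundary. The proof needs neither
scattering theory nor the general theory of heat expansions. We check the result
against an exact formula for flat cylinders of arbitrary dimension.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The boundary of an elastic body influences its high frequencies through the
second Weyl coefficient. Capoferri and Mann \cite{CM} computed this coefficient
for a boundary which is clamped in the tangential directions and free in the
normal one, or the other way round. The purpose of this paper is to prove their
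theorem by an elementary argument. On a flat boundary the two conditions are
satisfied by the odd and the even vector fields for one and the same reflection.
The coefficient then comes out as the trace of a $d\times d$ matrix, integrated
over the tangential momenta.

The paper is organised in the following way.
Subsections~\ref{sec:operator} and~\ref{sec:bvp} fix the notation, and
subsection~\ref{sec:result} contains the theorem and a discussion of earlier
proofs. Section~\ref{sec:proof} proves the theorem: we describe the reflection
(subsection~\ref{sec:reflection}), compare the heat kernel of the manifold with
the flat one (subsection~\ref{sec:comparison}), and integrate
(subsection~\ref{sec:conclusion}). Section~\ref{sec:example} treats flat
cylinders.

\subsection{The elasticity operator}\label{sec:operator}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of
dimension $d\ge2$, with boundary $\partial M$ and exterior unit normal
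$\mathbf n$. The Lam\'e parameters satisfy $\mu>0$ and $d\lambda+2\mu>0$, so
that $\lambda+\mu>0$. The elasticity operator, the traction and the energy form
are defined on real vector fields by
\begin{align*}
(\LL\bu)^\alpha&:=-\mu\bigl(\nabla_\beta\nabla^\beta u^\alpha
 +\Ric^\alpha{}_\beta u^\beta\bigr)
 -(\lambda+\mu)\nabla^\alpha\nabla_\beta u^\beta,\\
(\TT\bu)^\alpha&:=\lambda n^\alpha\nabla_\beta u^\beta
 +\mu\bigl(n^\beta\nabla_\beta u^\alpha+n_\beta\nabla^\alpha u^\beta\bigr),\\
Q(\bu,\bv)&:=\int_M\Bigl(\lambda\,\nabla_\alpha u^\alpha\,\nabla_\beta v^\beta
 +\mu(\nabla_\alpha u_\beta+\nabla_\beta u_\alpha)\nabla^\alpha v^\beta\Bigr)
 \,\dr\!\Vol.
\end{align*}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
$L^2(M)$. Green's identity reads
\begin{equation}\label{green}
Q(\bu,\bv)=(\LL\bu,\bv)+(\TT\bu,\bv)_{L^2(\partial M)}.
\end{equation}

\subsection{Mixed boundary value problems}\label{sec:bvp}

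We consider two sets of boundary conditions $\aleph$, and attach a sign $\sigma$
to each.
\begin{itemize}
\item $\aleph=\DF$, $\sigma:=-1$. On $\partial M$, the tangential part of $\bu$
and the normal part of $\TT\bu$ vanish.
\item $\aleph=\FD$, $\sigma:=+1$. On $\partial M$, the normal part of $\bu$ and
the tangential part of $\TT\bu$ vanish.
\end{itemize}
Let $V$ be the space of $H^1$ fields satisfying the condition on $\bu$ (the one
without $\TT$). By Korn's inequality, $Q$ is a closed nonnegative form on $V$.
The associated self-adjoint operator $A$ is $\LL$ with the boundary conditions
$\aleph$. Its spectrum consists of eigenvalues
$0\le\Lambda_1\le\Lambda_2\le\dots$, with orthonormal eigenfields $\bu_n$. The
heat kernel and the heat trace are
\[
G(t,x,y):=\sum_n e^{-t\Lambda_n}\bu_n(x)\otimes\bu_n(y),\qquad
\ZZ_\aleph(t):=\sum_n e^{-t\Lambda_n}=\int_M\tr G(t,y,y)\,\dr\!\Vol.
\]

The only analytic input we need is the following textbook estimate.

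\begin{fact}\label{fact}
For $\bff\in L^2(M)$, $0<t\le1$ and $i=0,1$, the field $e^{-tA}\bff$ is smooth
up to the boundary, and
\begin{equation}\label{smoothing}
\|\nabla^ie^{-tA}\bff\|\le Ct^{-i/2}\|\bff\|,\qquad
\|\nabla^ie^{-tA}\bff\|_{L^\infty}\le Ct^{-i/2-d/4}\|\bff\|.
\end{equation}
\end{fact}

Indeed, both boundary value problems are elliptic, so
$\|\bu\|_{H^{2m}}\le C_m\|(A+1)^m\bu\|$ on the domain of $A^m$, for every $m$;
see \cite{ADN} or \cite[Chapter~5]{Ta}. By the spectral theorem,
$\bu=e^{-tA}\bff$ satisfies $\|\bu\|\le\|\bff\|$ and
$\|\bu\|_{H^{2m}}\le Ct^{-m}\|\bff\|$. Now take $2m>1+d/2$ and apply the
Gagliardo--Nirenberg inequality \cite{Ni},
$\|\nabla^i\bu\|_{L^p}\le C\|\bu\|_{H^{2m}}^{\vartheta}\|\bu\|^{1-\vartheta}$,
where $2m\vartheta=i+\frac d2-\frac dp$ and $p\in\{2,\infty\}$.

\subsection{The main result and earlier work}\label{sec:result}

As in \cite[Definition~1.3]{CM}, the \emph{second Weyl coefficient}
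$c^\aleph_{d-2}$ is the coefficient of $t^{-(d-1)/2}$ in the expansion of
$\ZZ_\aleph(t)$ as $t\to0^+$, divided by $\Gamma(\frac{d-1}2)$. Under additional
assumptions on the billiard flow (see \cite{CM,SV}), the counting function
$N_\aleph(\Lambda):=\#\{n:\Lambda_n<\Lambda\}$ also has a two-term expansion
\begin{equation}\label{counting}
N_\aleph(\Lambda)=C_d\Lambda^{d/2}+C^\aleph_{d-1}\Lambda^{(d-1)/2}
+o\bigl(\Lambda^{(d-1)/2}\bigr),\qquad\Lambda\to+\infty.
\end{equation}
Put
\begin{align*}
\widetilde a&:=\frac1{(4\pi)^{d/2}}
\left(\frac{d-1}{\mu^{d/2}}+\frac1{(\lambda+2\mu)^{d/2}}\right),\\
b_\aleph&:=\frac{\sigma}{2^{d+1}\pi^{\frac{d-1}2}\Gamma\left(\frac{d+1}2\right)}
\left(\frac{d-3}{\mu^{\frac{d-1}2}}+\frac1{(\lambda+2\mu)^{\frac{d-1}2}}\right).
\end{align*}

\begin{thm}\label{main}
Let $\aleph\in\{\DF,\FD\}$. As $t\to0^+$,
\begin{equation}\label{heat}
\ZZ_\aleph(t)=\widetilde a\,\Vol_d(M)\,t^{-d/2}
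+\Gamma\bigl(\tfrac{d+1}2\bigr)\,b_\aleph\Vol_{d-1}(\partial M)\,t^{-(d-1)/2}
+o\bigl(t^{-(d-1)/2}\bigr).
\end{equation}
Consequently
\[
c^\aleph_{d-2}=\frac{d-1}2\,b_\aleph\Vol_{d-1}(\partial M),
\]
and $C^\aleph_{d-1}=b_\aleph\Vol_{d-1}(\partial M)$ whenever \eqref{counting}
holds.
\end{thm}

This is \cite[Theorem~1.8]{CM}, together with the existence of the expansion
\eqref{heat}. Let us compare the available proofs.

\begin{enumerate}[(i)]
\item The proof in \cite{CM} takes from the general theory of heat expansions
\cite{Gr,Se} that the coefficient exists and does not depend on curvature. It
then applies Vassiliev's spectral shift formula \cite{SV,CFLV}. This requires
splitting a half-line problem into invariant subspaces and finding, in each of
them, the scattering matrices, the types of the thresholds and the point
spectrum.

\item Liu \cite{Liu24} starts from the same general theory. He observes that on
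flat faces $\FD$ and $\DF$ are the absolute and relative conditions for
$1$-forms, and quotes the constant from the heat expansion of Branson, Gilkey,
{\O}rsted and Pierzchalski \cite{BGOP} for those conditions. He also points to a
computation of it by separation of variables on a cube in \cite{PO}.

\item Section~\ref{sec:proof} uses none of these results, and proves
\eqref{heat} directly from Fact~\ref{fact}. A reader who grants the first step
of the earlier proofs needs even less: the three-part Lemma~\ref{lem} and the
few lines of Section~\ref{sec:example} then give the theorem.

\item Our tools are classical. Images for the heat trace of the Laplacian go
back at least to McKean and Singer \cite{MS}, and comparison with a
frozen-coefficient kernel is the first step of Levi's parametrix method. The
reflection below is known in inverse problems for elasticity \cite{EY,DFS}.
Images were applied to the elastic Dirichlet problem in \cite{Liu21}, and
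\cite[Appendix~A]{CFLV} objects that $\LL$ does not commute with the reflection
of the argument of $\bu$. That objection does not apply here, because we reflect
both the argument and the value.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The reflection}\label{sec:reflection}

Write $x=(x',z)\in\R^{d-1}\times\R$ and $\bu=(\bu',u_d)$, and let
$\be_1,\dots,\be_d$ be the standard basis. A subscript $0$ marks Euclidean
objects. The operator $\LL_0$ has symbol
\[
L(\xi)=\mu|\xi|^2I+(\lambda+\mu)\xi\xi^T,
\]
which equals $(\lambda+2\mu)|\xi|^2$ on the line through $\xi$ and $\mu|\xi|^2$
on $\xi^\perp$. Its heat kernel on $\R^d$ is
\[
K(t,x):=\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot\xi}e^{-tL(\xi)}\,\dr\xi
=t^{-d/2}K\bigl(1,x/\sqrt t\bigr).
\]
This matrix is real, symmetric and even in $x$, and $\tr K(1,0)=\widetilde a$.
Moreover, $K(1,\cdot)$ is a Schwartz function, since so is
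\[
e^{-L(\xi)}=e^{-\mu|\xi|^2}\Bigl(I-(\lambda+\mu)\,\xi\xi^T
\int_0^1e^{-s(\lambda+\mu)|\xi|^2}\,\dr s\Bigr).
\]
Define
\[
r:=I-2\be_d\be_d^T,\qquad (R\bu)(x):=r\,\bu(rx).
\]

\begin{lem}\label{lem}
\begin{enumerate}[(a)]
\item $R$ commutes with $\LL_0$, and $rK(t,x)r=K(t,rx)$.
\item A smooth field with $R\bu=\sigma\bu$ satisfies the Euclidean boundary
conditions $\aleph$ on $\{z=0\}$.
\item For every $\xi'\in\R^{d-1}$,
\[
\tr\bigl(r\,e^{-tL(\xi',0)}\bigr)
=(d-3)\,e^{-\mu t|\xi'|^2}+e^{-(\lambda+2\mu)t|\xi'|^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $rL(\xi)r=L(r\xi)$.

Up to sign, the tangential and normal parts of the traction are
\[
\mu(\partial_z\bu'+\partial_{x'}u_d)\qquad\text{and}\qquad
\lambda\,\partial_{x'}\!\cdot\bu'+(\lambda+2\mu)\partial_zu_d.
\]
If $R\bu=\bu$, then $u_d$ and the first expression are odd in $z$. If
$R\bu=-\bu$, then $\bu'$ and the second expression are odd in $z$. This gives
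(b).

Finally, $\be_d$ is orthogonal to $(\xi',0)$, so the trace in (c) equals
$\tr e^{-tL(\xi',0)}-2e^{-\mu t|\xi'|^2}$.
\end{proof}

The contribution of an image source will be described by the even Schwartz
function
\[
\kappa(s):=\tr\bigl(rK(1,2s\be_d)\bigr),\qquad s\in\R.
\]
Fourier inversion in the last variable and Lemma~\ref{lem}(c) give
\begin{equation}\label{constant}
\int_0^\infty\kappa(s)\,\dr s
=\frac1{4(2\pi)^{d-1}}\int_{\R^{d-1}}\tr\bigl(r\,e^{-L(\xi',0)}\bigr)\,\dr\xi'
=\frac1{4(4\pi)^{\frac{d-1}2}}
\left(\frac{d-3}{\mu^{\frac{d-1}2}}+\frac1{(\lambda+2\mu)^{\frac{d-1}2}}\right).
\end{equation}
The right-hand side is $\sigma\,\Gamma(\frac{d+1}2)\,b_\aleph$. It remains to
show that curvature does not interfere.

\subsection{Comparison with the flat kernel}\label{sec:comparison}

Let $z(y):=\operatorname{dist}(y,\partial M)$ for $y\in M$.

\begin{prop}\label{prop}
There is $\varepsilon>0$ such that, for $0<t\le1$,
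\begin{enumerate}[(a)]
\item $t^{d/2}\tr G(t,y,y)
=\widetilde a+\sigma\kappa\bigl(z(y)/\sqrt t\bigr)+O(t^{1/2})$,
uniformly for $0<z(y)<\varepsilon$;
\item $t^{d/2}\tr G(t,y,y)=\widetilde a+O(t)$,
uniformly on compact subsets of $M\setminus\partial M$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove the two statements together.

\medskip\noindent
{\bf Step 1:} {\it The trial field.}
Fix $y$ and choose coordinates near it as follows.
\begin{itemize}
\item In case (a), take boundary normal coordinates $(x',z)$, and make a linear
change of $x'$ so that $g_{\alpha\beta}(y)=\delta_{\alpha\beta}$. Put $j:=1$,
$\tau:=\sigma$ and $\Omega:=\{z>0\}\subset\R^d$.
\item In case (b), take geodesic normal coordinates centred at $y$. Put $j:=2$,
$\tau:=0$ and $\Omega:=\R^d$.
\end{itemize}
We identify vector fields with their columns of components. In case (a) the
metric has no $\dr x'\,\dr z$ terms, so the condition defining $V$ is the same
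as in the Euclidean case: $\bu'=0$ or $u_d=0$ on $\{z=0\}$.

Let $\chi$ be a smooth cut-off supported in the chart and equal to $1$ near $y$,
and put $\rho:=|x-y|$. On the support of $\chi$ we have
\begin{equation}\label{coordinates}
g_{\alpha\beta}-\delta_{\alpha\beta}=O(\rho^j),\qquad
\partial g_{\alpha\beta}=O(\rho^{j-1}),\qquad \partial\chi=O(\rho^{j-1}).
\end{equation}
By compactness we can take $\chi(x)=\chi_0(x-y)$ with a fixed $\chi_0$, and all
constants independent of $y$ in the stated range.

For $\be\in\{\be_1,\dots,\be_d\}$ and $s>0$, set
\[
\bh_s(x):=K(s,x-y)\be,\qquad \bk_s:=\bh_s+\tau R\bh_s.
\]
By Lemma~\ref{lem}, $R\bh_s(x)=K(s,x-ry)r\be$ and $\dot\bk_s+\LL_0\bk_s=0$,
where the dot denotes $\partial_s$. In case (a), $\bk_s$ satisfies the Euclidean
boundary conditions $\aleph$. In both cases, therefore, $\chi\bk_s\in V$.

In case (a) we also have $|x-ry|\ge\rho$ on $\Omega$. Since $K(1,\cdot)$ is
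Schwartz, in both cases we get, on $\Omega$ and for $i=0,1,2$,
\begin{equation}\label{decay}
\rho^i\bigl(|\bk_s|+s^{1/2}|\partial\bk_s|+s|\dot\bk_s|\bigr)\le Cs^{i/2}\phi_s,
\qquad \phi_s:=s^{-d/2}\bigl(1+\rho/\sqrt s\bigr)^{-d-1}.
\end{equation}
Note that $\|\phi_s\|_{L^1(\Omega)}\le C$ and
$\|\phi_s\|_{L^2(\Omega)}\le Cs^{-d/4}$.

\medskip\noindent
{\bf Step 2:} {\it The trial field almost solves the heat equation.}
Let $\bv\in V$ be smooth. Green's identity \eqref{green} on $\Omega$ gives
\[
(\dot\bk_s,\chi\bv)_0+Q_0(\bk_s,\chi\bv)=0,
\]
because on $\partial\Omega$ one of $\TT_0\bk_s$ and $\bv$ is normal and the
other is tangential. By \eqref{coordinates}, the coefficients of
$(\cdot,\cdot)$ and $Q$ differ from the Euclidean ones by $O(\rho^j)$, and
\[
\nabla(\chi\bk_s)=\chi\,\partial\bk_s+O(\rho^{j-1}|\bk_s|),\qquad
\partial(\chi\bv)=\chi\nabla\bv+O(\rho^{j-1}|\bv|).
\]
Subtracting the Euclidean identity and then using \eqref{decay}, we obtain
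\begin{align}
\bigl|(\chi\dot\bk_s,\bv)+Q(\chi\bk_s,\bv)\bigr|
&\le C\int\Bigl(\bigl(\rho^j|\dot\bk_s|+\rho^{j-1}|\partial\bk_s|\bigr)|\bv|
+\bigl(\rho^j|\partial\bk_s|+\rho^{j-1}|\bk_s|\bigr)|\nabla\bv|\Bigr)\dr x
\notag\\
&\le Cs^{(j-1)/2}\int\phi_s\bigl(s^{-1/2}|\bv|+|\nabla\bv|\bigr)\,\dr x,
\label{defect}
\end{align}
with integrals taken over $\Omega\cap\operatorname{supp}\chi$.

\medskip\noindent
{\bf Step 3:} {\it Duhamel's principle.}
Let $\|\bff\|=1$. For $0<s<t$ put $\bv_s:=e^{-(t-s)A}\bff$ and
$F(s):=(\chi\bk_s,\bv_s)$. As $s\to0^+$, the field $\bk_s$ is bounded in
$L^1(\Omega)$ and tends on $\Omega$ to $\be$ times the delta function at $y$,
while $\bv_s\to e^{-tA}\bff$ uniformly. Hence
\[
F(0^+)=\be\cdot(e^{-tA}\bff)(y)=\bigl(G(t,\cdot,y)\be,\bff\bigr),\qquad
F(t^-)=(\chi\bk_t,\bff).
\]
Since $\chi\bk_s\in V$, we have
$F'(s)=(\chi\dot\bk_s,\bv_s)+Q(\chi\bk_s,\bv_s)$. We estimate this by
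\eqref{defect} and \eqref{smoothing}. For $s\le t/2$ we take $\phi_s$ in $L^1$
and $\bv_s,\nabla\bv_s$ in $L^\infty$. For $s\ge t/2$ we take all three in
$L^2$. Either way,
\[
|F'(s)|\le C\,t^{(j-1)/2-d/4}\bigl(s^{-1/2}+(t-s)^{-1/2}\bigr).
\]
Integrating in $s$ and taking the supremum over $\bff$ gives
\begin{equation}\label{close}
\|G(t,\cdot,y)\be-\chi\bk_t\|\le Ct^{j/2-d/4}.
\end{equation}

\medskip\noindent
{\bf Step 4:} {\it The diagonal.}
Extended by zero outside the chart, $\chi^2g_{\alpha\beta}\sqrt{\det g}$ equals
$\delta_{\alpha\beta}+O(\rho^j)$ on the whole of $\Omega$. So \eqref{decay}
gives $\|\chi\bk_t\|\le Ct^{-d/4}$ and
$\|\chi\bk_t\|^2=\|\bk_t\|_{L^2(\Omega)}^2+O(t^{(j-d)/2})$. By \eqref{close},
\begin{equation}\label{norms}
\|G(t,\cdot,y)\be\|^2=\|\bk_t\|_{L^2(\Omega)}^2+O\bigl(t^{(j-d)/2}\bigr).
\end{equation}
In case (a) the function $|\bk_t|$ is even in $z$, so the integral of
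$|\bk_t|^2$ over $\Omega$ is half of that over $\R^d$. In both cases, the
identity $K(t,\cdot)*K(t,\cdot)=K(2t,\cdot)$ yields
\[
\|\bk_t\|_{L^2(\Omega)}^2
=(\bh_t,\bh_t+\tau R\bh_t)_{L^2(\R^d)}
=\be\cdot\bigl(K(2t,0)+\tau K(2t,y-ry)\,r\bigr)\be.
\]
Now sum \eqref{norms} over $\be$. By Parseval's identity the left-hand side
becomes $\tr G(2t,y,y)$. In case (a) we have $y-ry=2z(y)\be_d$, and in case (b)
$\tau=0$. Therefore
\[
\tr G(2t,y,y)
=(2t)^{-d/2}\Bigl(\widetilde a+\tau\kappa\bigl(z(y)/\sqrt{2t}\bigr)
+O(t^{j/2})\Bigr).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

Define $E(t,y)$ on the interior of $M$ by
\[
\tr G(t,y,y)
=t^{-d/2}\Bigl(\widetilde a+\sigma\kappa\bigl(z(y)/\sqrt t\bigr)\Bigr)
+t^{-(d-1)/2}E(t,y).
\]
By Proposition~\ref{prop} and the rapid decay of $\kappa$, the function $E$ is
bounded for $0<t\le1$, and $E(t,y)\to0$ as $t\to0^+$ for each interior point
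$y$. By dominated convergence, $\int_ME(t,y)\,\dr\!\Vol\to0$.

Near the boundary, $\dr\!\Vol=(1+O(z))\,\dr z\,\dr\!\Vol_{\partial M}$. Hence
\[
\int_M\kappa\bigl(z(y)/\sqrt t\bigr)\,\dr\!\Vol
=\sqrt t\,\Vol_{d-1}(\partial M)\int_0^\infty\kappa(s)\,\dr s+O(t).
\]
Together with \eqref{constant}, this proves \eqref{heat}. The value of
$c^\aleph_{d-2}$ follows from
$\Gamma(\frac{d+1}2)=\frac{d-1}2\Gamma(\frac{d-1}2)$.

Finally, if \eqref{counting} holds, insert it into
$\ZZ_\aleph(t)=t\int_0^\infty e^{-t\Lambda}N_\aleph(\Lambda)\,\dr\Lambda$. The
coefficient of $t^{-(d-1)/2}$ is then $\Gamma(\frac{d+1}2)C^\aleph_{d-1}$, and
comparison with \eqref{heat} gives
$C^\aleph_{d-1}=b_\aleph\Vol_{d-1}(\partial M)$. Theorem~\ref{main} is proved.
\qed

\section{An explicit example: flat cylinders}\label{sec:example}

Flat cylinders of dimension two and three are treated in \cite[Section~3]{CM} by
solving secular equations. The reflection gives the exact heat trace in every
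dimension. Let $\mathbb T:=\R/2\pi\mathbb Z$ and
$M:=\mathbb T^{d-1}\times[0,\pi]$, and put
$\theta(t):=\sum_{n\in\mathbb Z}e^{-tn^2}$.

\begin{prop}\label{cylinder}
For this manifold and all $t>0$,
\[
\ZZ_\aleph(t)
=\frac12\Bigl((d-1)\,\theta(\mu t)^d+\theta\bigl((\lambda+2\mu)t\bigr)^d\Bigr)
+\frac\sigma2\Bigl((d-3)\,\theta(\mu t)^{d-1}
+\theta\bigl((\lambda+2\mu)t\bigr)^{d-1}\Bigr).
\]
\end{prop}

\begin{proof}
On $\mathbb T^d$, the map $R$ is a self-adjoint involution commuting with
$\LL_0$. So the space $\{R\bu=\sigma\bu\}$ has an orthogonal basis of smooth
eigenfields of $\LL_0$. Their restrictions form an orthogonal basis of $L^2(M)$.
By Lemma~\ref{lem}(b) and periodicity, they satisfy the conditions $\aleph$ at
$z=0$ and at $z=\pi$. Thus
\[
\ZZ_\aleph(t)=\tfrac12\Tr e^{-t\LL_0}+\tfrac\sigma2\Tr\bigl(Re^{-t\LL_0}\bigr),
\]
with traces taken on $\mathbb T^d$. The first trace is
$\sum_{\xi\in\mathbb Z^d}\tr e^{-tL(\xi)}$. Since $R$ sends the frequency $\xi$
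to $r\xi$, the second is
$\sum_{\xi'\in\mathbb Z^{d-1}}\tr(r\,e^{-tL(\xi',0)})$. Now apply
Lemma~\ref{lem}(c).
\end{proof}

By Poisson summation, $\theta(t)=\sqrt{\pi/t}+O(t^\infty)$. Since
$\Vol_{d-1}(\partial M)=2(2\pi)^{d-1}$, the coefficient of $t^{-(d-1)/2}$ per
unit volume of the boundary is
\[
\frac{\sigma\,\pi^{\frac{d-1}2}}{4(2\pi)^{d-1}}
\left(\frac{d-3}{\mu^{\frac{d-1}2}}+\frac1{(\lambda+2\mu)^{\frac{d-1}2}}\right)
=\Gamma\bigl(\tfrac{d+1}2\bigr)\,b_\aleph,
\]
in agreement with \eqref{heat}. Both \cite{CM} and \cite{Liu24} take as known
that this quantity is the same for all $d$-dimensional manifolds. If that is
granted, Proposition~\ref{cylinder} by itself determines the second Weyl
coefficient.

\end{document}
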